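\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\acleq}{acl^{eq}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title{Ampleness from products of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
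We give a short proof of the theorem of Ould Houcine and Tent that every nonabelian torsion-free hyperbolic group has an ample theory. The proof uses neither a description of the imaginaries nor a computation of algebraic closures.
\end{abstract}

\section{Introduction}

By Sela's theorem \cite{sela8}, torsion-free hyperbolic groups are stable, so one can ask how complicated forking is in these groups. A scale for this is the ample hierarchy, which was introduced by Pillay \cite{pillay-amp} and given the following form by Evans.

\begin{definition}\emph{\cite{evans}}\label{def-ample}
Let $n\geq 1$. A complete stable theory is \emph{$n$-ample} if some model, in which parameters may be named, contains tuples $a_0,\dots,a_n$ satisfying:
\begin{enumerate}
\item[$(i)$] $a_n$ is not independent from $a_0$;
\item[$(ii)$] $a_0\dots a_{i-1}\ind_{a_i}a_{i+1}\dots a_n$ for $1\leq i<n$;
\item[$(iii)$] $\acleq(a_0)\cap\acleq(a_1)=\acleq(\emptyset)$;
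\item[$(iv)$] $\acleq(a_0\dots a_{i-1}a_i)\cap\acleq(a_0\dots a_{i-1}a_{i+1})=\acleq(a_0\dots a_{i-1})$ for $1\leq i<n$.
\end{enumerate}
The theory is \emph{ample} if this holds for every $n$.
\end{definition}

We give a new proof of the main result of \cite{OHT}:

\begin{theorem}[Ould Houcine--Tent]\label{T-main}
If $\G$ is a nonabelian torsion-free hyperbolic group, for instance a nonabelian free group of finite rank, then $Th(\G)$ is ample.
\end{theorem}

No parameters are needed, and the witnesses are the single elements
\[a_i=x_0\,x_1^2\,x_2^2\cdots x_i^2 .\]
Here the $x_i$ are independent generics of the smallest nontrivial subgroup $N$ that is type-definable over $\acleq(\emptyset)$.

The difficulty of the theorem lies in conditions $(iii)$ and $(iv)$, which concern arbitrary imaginaries. Ould Houcine and Tent reduce them to a few basic sorts by Sela's description of the imaginaries \cite{sela9}, and then compute the algebraic closures in these sorts using JSJ-decompositions and homogeneity. They do this in a free group and transfer the result to $\G$. For free groups, Sklinos \cite{sk-note,sk} found a simpler sequence, in which each term is the previous one multiplied by a commutator of new basis elements, together with non-orientable variants. In \cite{sk} he replaced the JSJ-decompositions by pseudo-Anosov homeomorphisms, again working sort by sort on the basis of \cite{sela9}. Our sequence is modelled on his.

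The proof below needs none of these tools and treats all $\G$ at once. A stabilizer argument shows that
\[\acleq(x)\cap\acleq(xz^k)=\acleq(\emptyset)\]
for independent generics $x,z$ of $N$ and all $k\geq1$. The case $k=2$ is $(iii)$, and the substitution $x\mapsto xz$ reduces $(iv)$ to the same equality. From the model theory of hyperbolic groups we take only stability and $\G\equiv\G*\Z$, both of which are also used in \cite{OHT}. The rest is textbook stability theory.

The idea of handling an unknown imaginary by translating a generic by $k$-th powers occurs in Pillay's argument for $2$-ampleness \cite[Proposition 3.3]{pillay-free}. That argument ends with an appeal to a result on negligible sets announced by Bestvina and Feighn. Here the minimality of $N$ takes the place of that result. The way we produce an element of the stabilizer is folklore, recorded for abelian groups by Ziegler \cite{ziegler}.

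Section 2 contains the background. The group $N$ is introduced in Section~3, intersections of algebraic closures are treated in Section 4, and Section 5 checks the four conditions.

\section{Preliminaries}

Fix a nonabelian torsion-free hyperbolic group $\G$ and let $T$ be its theory in the language of groups. We first list what we need from group theory, and then what we need from stability theory.

\subsection{Hyperbolic groups, free products}

Recall that the centralizer of a nontrivial element of $\G$ is infinite cyclic.

\begin{theorem}[Sela]\label{thm-sela}
The theory $T$ is stable \emph{\cite{sela8}}, and $\G*\Z$ is a model of $T$ \emph{(\cite[Section 7]{sela7}; see also \cite[Theorem 2.1]{GLS})}. \qed
\end{theorem}

The next lemma is an easy case of Rhemtulla's counting method \cite{rhem}.

\begin{lemma}\label{lem-squares}
Let $H$ be a nontrivial normal subgroup of $\G*\Z$ and let $m\geq1$. Then some element of $H$ is not a product of $m$ squares in $\G*\Z$.
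\end{lemma}

\begin{proof}
Let $t$ generate $\Z$. For $w\in\G*\Z$ let $O(w)$ be the set of $j\geq1$ such that the normal form of $w$ has an odd number of syllables belonging to $\{t^j,t^{-j}\}$. When two normal forms are multiplied, some syllables cancel in inverse pairs and then at most two syllables merge into one. So $O(uv)$ differs from the symmetric difference of $O(u)$ and $O(v)$ in at most three elements. Hence $|O(w)|\leq 3(2m-1)$ whenever $w$ is a product of $m$ squares.

Take $1\neq g\in H$. After conjugating by an element of the infinite group $\G$, we may assume that the normal form of $g$ begins and ends with a syllable from $\G$. Choose integers $j_1,\dots,j_{6m}$ with sum $0$ whose absolute values are distinct, nonzero, and larger than those of the exponents of $t$ in $g$. Then
\[w=g\,t^{j_1}g\,t^{j_2}\cdots g\,t^{j_{6m}}\]
is trivial modulo $H$. No cancellation or merging occurs in this product, so $|O(w)|\geq 6m$.
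\end{proof}

\subsection{Generic types, stabilizers, independence}

From now on we work in a monster model $G\succ\G$, which is again torsion-free. Put $A=\acleq(\emptyset)$, so that $A\subseteq\G^{eq}$. Every complete type over $A$ has a unique global nonforking extension, and this extension is definable over $A$. The following holds in any stable group.

\begin{fact}\emph{(\cite[Chapter 1, Section 6]{pillay-book}, \cite[Chapter 5]{poizat})}\label{fact}
Let $K\leq G$ be type-definable over $A$.
\begin{enumerate}
\item[$(1)$] $K$ is an intersection of $A$-definable subgroups of $G$.
\item[$(2)$] The connected component $K^0$ is a connected subgroup of bounded index in $K$, and is type-definable over $A$.
\item[$(3)$] If $K$ is connected, it has a unique generic type over $A$, whose realizations we call \emph{generics} of $K$. The inverse of a generic is generic, and every element of $K$ is a product of two generics. If $x$ is generic and independent from $g\in K$, then each of $xg$ and $gx$ is generic and independent from $g$. \qed
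\end{enumerate}
\end{fact}

Consider global types $q(v,w)$, where $v$ ranges over $G$ and $w$ over some imaginary sort. The group $G$ acts on these types from the right by translating the first variable:
\[\varphi(v,w)\in q\cdot g\iff\varphi(vg,w)\in q.\]
If $q$ is definable over $A$, then the subgroup $\Stab(q)=\{g : q\cdot g=q\}$ is type-definable over $A$. Indeed, for each formula $\varphi(v,w,u)$, the condition on $g$ that $\varphi(vg,w,b)\in q\Leftrightarrow\varphi(v,w,b)\in q$ for all $b$ is $A$-definable.

We also use the following well-known lemma on adding independent parameters.

\begin{lemma}\label{lem-base}
If $\acleq(a)\cap\acleq(b)=A$ and $c\ind ab$, then $\acleq(ca)\cap\acleq(cb)=\acleq(c)$.
\end{lemma}

\begin{proof}
Let $e\in\acleq(ca)\cap\acleq(cb)$. Then $ce\ind_a b$ and $ce\ind_b a$, so the canonical base of $\tp(ce/\acleq(ab))$ lies in $\acleq(a)\cap\acleq(b)=A$. Thus $ce\ind ab$, and so $e\ind_c a$. As $e\in\acleq(ca)$, this gives $e\in\acleq(c)$.
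\end{proof}

\section{The smallest subgroup}

In this section we construct the group in which the witnesses will be chosen.

\begin{lemma}\label{lem-N}
Let $N$ be the intersection of all nontrivial $A$-definable subgroups of $G$. Then $N$ is nontrivial and connected, and it is contained in every nontrivial subgroup that is type-definable over $A$.
\end{lemma}

\begin{proof}
Let $H_1,H_2$ be nontrivial $A$-definable subgroups. Each has finitely many images under $\Aut(G)$, hence finitely many conjugates, hence a normalizer of finite index. Since $A\subseteq\G^{eq}$, there are nontrivial elements $h_i\in H_i\cap\G$. Passing to powers, we may assume that $h_1$ normalizes $H_2$ and $h_2$ normalizes $H_1$. Then $[h_1,h_2]\in H_1\cap H_2$. If this commutator is trivial, then $h_1$ and $h_2$ lie in one infinite cyclic group and have a common nontrivial power. In both cases $H_1\cap H_2\neq1$.

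By compactness $N\neq1$. The last assertion follows from Fact~\ref{fact}(1). Being torsion-free, $N$ is infinite, hence unbounded by compactness. So $N^0\neq1$ by Fact~\ref{fact}(2), and $N^0=N$ by minimality.
\end{proof}

From here on, \emph{generic} means generic of $N$, and we use Fact~\ref{fact}(3) without comment.

\begin{lemma}\label{lem-nongeneric}
For $n\geq 1$, no generic is a product of $n$ squares in $G$.
\end{lemma}

\begin{proof}
Otherwise every generic is such a product, so every element of $N$ is a product of $2n$ squares in $G$. By compactness the same holds for every element of some $A$-definable subgroup $H\geq N$. The finitely many images of $H$ under $\Aut(G)$ all contain $N$. Their intersection is therefore a nontrivial $\emptyset$-definable normal subgroup consisting of products of $2n$ squares. Interpreting its defining formula in the model $\G*\Z$ of $T$ contradicts Lemma~\ref{lem-squares}.
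\end{proof}

\section{Intersections of imaginary algebraic closures}

We come to the main step.

\begin{proposition}\label{prop-key}
If $x,z$ are independent generics and $k\geq1$, then
\[\acleq(x)\cap\acleq(xz^k)=A.\]
\end{proposition}

\begin{proof}
Let $e$ be in the intersection, and let $q$ and $r$ be the global nonforking extensions of $\tp(x,e/A)$ and $\tp(xz^k,e/A)$. Each of $x$ and $xz^k$ is independent from $z$, and $e$ is algebraic over each of them. Hence
\[(x,e)\ind z\qquad\text{and}\qquad(xz^k,e)\ind z.\]
It follows that $q\cdot z^k=r$. Indeed, given a small set $B\supseteq Az$, take a realization $(x',e')$ of $\tp(x,e/Az)$ independent from $B$ over $z$. By transitivity each of $(x',e')$ and $(x'z^k,e')$ is independent from $B$, so they realize $q|B$ and $r|B$ respectively.

Since $z^{-1}$ is generic, some automorphism over $A$ sends $z$ to $z^{-1}$. It fixes $q$ and $r$, so also $q\cdot z^{-k}=r$. Therefore $1\neq z^{2k}\in\Stab(q)$, and Lemma~\ref{lem-N} gives $N\leq\Stab(q)$.

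In particular $q\cdot z=q$. As $(x,e)$ realizes $q|Az$, so does $(xz,e)$, and hence $e\in\acleq(xz)$. But $e\in\acleq(x)$ and $xz\ind x$, so $e\in A$.
\end{proof}

\begin{corollary}\label{cor-twist}
If $x,y$ are independent generics, then
\[\acleq(x)\cap\acleq(x^2y^2)=A.\]
\end{corollary}

\begin{proof}
Put $z=xy$, so that $x^2y^2=xzx^{-1}z$. Both $(x,z)$ and $(xz,z)$ are pairs of independent generics, so they have the same type. Let $\tau\in\Aut(G)$ fix $z$ and send $x$ to $xz$. Then $\tau$ fixes $xzx^{-1}z$. Hence any $e$ in the intersection has a finite orbit under $\tau$, say $\tau^k(e)=e$ with $k\geq1$. Applying $\tau^k$ to $e\in\acleq(x)$ gives $e\in\acleq(xz^k)$, and so $e\in A$ by Proposition~\ref{prop-key}.
\end{proof}

The substitution used here is the classical Dehn twist of the one-holed Klein bottle with boundary word $x^2y^2$.

\section{Proof of the main theorem}

Theorem~\ref{T-main} is contained in the following statement.

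\begin{theorem}
Let $n\geq1$, let $x_0,\dots,x_n$ be independent generics of $N$, and put $a_0=x_0$ and $a_i=a_{i-1}x_i^2$ for $1\leq i\leq n$. Then $a_0,\dots,a_n$ satisfy Definition~\ref{def-ample}, with no parameters named.
\end{theorem}

\begin{proof}
$(i)$ The element $s=x_1^2\cdots x_n^2$ of $N$ is independent from $x_0$, so $a_n=x_0s$ is generic. If $a_n$ were independent from $a_0$, then $s=a_0^{-1}a_n$ would be generic, contrary to Lemma~\ref{lem-nongeneric}.

\smallskip\noindent
$(ii)$ Since $a_0,\dots,a_i$ are words in $x_0,\dots,x_i$, we have
\[a_0\dots a_{i-1}\ind\nolimits_{a_i}x_{i+1}\dots x_n.\]
This suffices, because $a_{i+1},\dots,a_n$ are words in $a_i,x_{i+1},\dots,x_n$.

\smallskip\noindent
$(iii)$ This is Proposition~\ref{prop-key} with $x=x_0$, $z=x_1$ and $k=2$.

\smallskip\noindent
$(iv)$ Put $a=x_i^2$, $b=x_i^2x_{i+1}^2$ and $c=(a_0,\dots,a_{i-1})$. Then $c$ is independent from the pair $(a,b)$, and $\acleq(a)\cap\acleq(b)=A$ by Corollary~\ref{cor-twist}. Over $c$, the element $a_i=a_{i-1}\cdot a$ is interdefinable with $a$, and $a_{i+1}=a_{i-1}\cdot b$ is interdefinable with $b$. Now apply Lemma~\ref{lem-base}.
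\end{proof}

\begin{remark}\upshape
The proof did not require us to identify $N$, but doing so makes the witnesses explicit. It is known that $\G$ has no proper nontrivial definable normal subgroup \cite{KM,PPST}. As in the proof of Lemma~\ref{lem-nongeneric}, every nontrivial $A$-definable subgroup contains a nontrivial $\emptyset$-definable normal one, so in fact $N=G$. A basis $e_0,\dots,e_n$ of a free group $F$ consists of independent generics by \cite[Corollary 2.7]{pillay-free}. The argument given there applies equally in $\G*F$, since adding free generators to $\G$ gives an elementary chain \cite[Theorem 2.1]{GLS}. So the elements $e_0e_1^2\cdots e_i^2$, $0\leq i\leq n$, witness $n$-ampleness both in $F$ and in $\G*F$.
\end{remark}

\end{document}
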